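\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\llbr}{[\negthinspace[}
\newcommand{\rrbr}{]\negthinspace]}
\newcommand{\llpa}{(\negthinspace(}
\newcommand{\rrpa}{)\negthinspace)}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
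\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Birational invariance without denominators]{Birational invariance of motivic zeta functions without denominators, and the monodromy property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lunardon and Nicaise showed that birational smooth proper varieties over $k\llpa t\rrpa$ with trivial canonical bundles have the same motivic zeta function once all the elements $\LL^m-1$ are inverted, and suggested that this localization is unnecessary. We confirm this for threefolds and for projective symplectic varieties of any dimension, over every field $k$ of characteristic zero. We also confirm it for the non-equivariant zeta functions of fourfolds when $k$ is algebraically closed. In general, we show that it suffices to invert the classes of projective spaces, and that the set of poles and the monodromy property are birational invariants with no localization at all.
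\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Kontsevich, birational Calabi--Yau varieties have the same class in a completion of the Grothendieck ring of varieties. One can replace the completion by a localization, using the formula for stringy invariants and weak factorization (see \cite{veys}), but the denominators $\LL^m-1$ in that formula have to be inverted. They are harmless for Hodge numbers, and even for integral cohomology \cite{SaSu}. On the other hand, they exclude every realization that sends $\LL$ to a root of unity.

The same issue arises for degenerations. Let $k$ be a field of characteristic zero, let $X$ be a smooth proper variety over $K=k\llpa t\rrpa$, and let $\omega$ be a volume form on $X$. The motivic integrals of $\omega$ over the fields $k\llpa t^{1/n}\rrpa$ are the coefficients of the motivic zeta function $Z_{X,\omega}(T)$; see \cite{LoSe,HaNi,BuNi}. They lie in the equivariant Grothendieck ring $\cM^{\hmu}_k$, in which only $\LL$ has been inverted. Lunardon and Nicaise \cite[Corollary 2.4.5]{LuNi} proved that the image of $Z_{X,\omega}(T)$ in
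$$\cR=\cM^{\hmu}_k\llbr T\rrbr\left[\frac{1}{1-\LL^{-m}}\right]_{m>0}$$
is a birational invariant. They remarked that the series itself should plausibly be invariant, but that the available techniques did not seem to give this. Their application to the monodromy conjecture \cite[Theorem 3.4.2]{LuNi} is subject to the same localization. We prove the following.

\begin{theorem*}
Let $f\colon X'\dashrightarrow X$ be a birational map between connected smooth proper $K$-schemes of dimension $d$ with trivial canonical bundles. Let $\omega$ be a volume form on $X$, and set
$$\Delta(T)=Z_{X,\omega}(T)-Z_{X',f^*\omega}(T)\ \in \cM^{\hmu}_k\llbr T\rrbr.$$
\begin{enumerate}
\item If $d\leq 3$, then $\Delta(T)=0$.
\item If $X$ and $X'$ are projective and geometrically connected, and $X$ carries a symplectic form, then $\Delta(T)=0$.
\item If $d=4$, then a power of $\LL+1$ annihilates $\Delta(T)$. If moreover $k$ is algebraically closed, then $\Delta(T)$ vanishes after forgetting the $\hmu$-action, and $\Delta(T)=0$ when $X$ and $X'$ have snc-models with reduced special fibers.
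\item For every $d$, a product of classes of projective spaces annihilates $\Delta(T)$, and the two zeta functions have the same poles over $\cM^{\hmu}_k$. If $X$ is geometrically connected, then it satisfies the monodromy property if and only if $X'$ does.
\end{enumerate}
\end{theorem*}

These statements are contained in Theorems \ref{thm:low}, \ref{thm:sympl}, \ref{thm:poles} and \ref{thm:moncon}. We do not prove that $\Delta(T)=0$ in general. This remains open for the equivariant zeta functions of fourfolds, and in higher dimensions.

For (1) and (3), we follow \cite{LuNi} in using weak factorization, but we keep track of where the denominators occur. They only affect strata of dimension less than $d$. It follows that the coefficients of $\Delta(T)$ come from torsion elements in a Grothendieck group whose generators \emph{and relations} have dimension less than $d$ (Theorem \ref{thm:torsion}). Such truncated groups were studied by Zakharevich \cite{Zak} and by Lin and Shinder \cite{LiSh}. In Section \ref{sec:trunc} we adapt their inductive description and show that there is no torsion of the relevant kind in small dimensions. No cancellation property of $\cM^{\hmu}_k$ is used.

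Part (2) rests on the $t$-adic local constancy of the motivic zeta function in smooth proper families (Theorem \ref{thm:locconst}). Huybrechts \cite{Huy} showed that a birational map of complex hyperk\"ahler varieties deforms to an isomorphism, and Rie\ss\ \cite{Riess} realized the deformation in the category of algebraic spaces. We extend their construction to all projective symplectic varieties and descend it to $K$. The descent is essential, because an extension of $K$ loses part of the zeta function.

Finally, we show in Section \ref{sec:mon} that inverting the elements $\LL^m-1$ never removes a pole. This settles the point raised in \cite[Remark 3.2.2]{LuNi}, and gives the assertions on poles and monodromy in (4).

\subsection*{Notations}
We write $R=k\llbr t\rrbr$, and $\hmu=\varprojlim\mu_m$ for the profinite group scheme of roots of unity over $k$. A \emph{$\hmu$-variety} is a separated $k$-scheme of finite type with an action of some $\mu_m$, covered by invariant affine opens. We call it \emph{$\hmu$-integral} if it is reduced and non-empty and all its non-empty invariant opens are dense. Maps between $\hmu$-varieties are understood to be equivariant. For a character $\chi$ of $\hmu$, we denote by $\A^1_\chi\subset\PP^1_\chi$ the affine and projective lines with the action by $\chi$.

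We abbreviate $\cM^{\hmu}_k$ to $\cM$. Thus $\cM$ is obtained from the classes of $\hmu$-varieties by imposing the scissor relations and the relations $[W]=\LL^r[V]$ for equivariant affine bundles $W\to V$ of rank $r$, and then inverting $\LL$. The analogous ring without actions is $\cM_k$. We set $\Lambda=\Z[\LL,\LL^{-1}]$, and we let $S\subset \Lambda$ be the multiplicative set generated by the polynomials $[\PP^j]=1+\LL+\dots+\LL^j$.

\section{Grothendieck groups in bounded dimension}\label{sec:trunc}
\subsection{The truncated modules}
\begin{definition}
For $n\geq -1$, let $\cN_n$ be the $\Lambda$-module generated by the isomorphism classes $\{V\}$ of $\hmu$-varieties of dimension at most $n$, subject to the scissor relations and the relations
$$\{V\times\A^1_\chi\}=\LL\{V\}\qquad(\dim V<n).$$
We define $\cN_n^{\circ}$ in the same way, using varieties without action.
\end{definition}

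There are natural $\Lambda$-linear maps $\cN_{n-1}\to\cN_n\to\cM$. We do not assume that they are injective.

\begin{lemma}\label{lemm:bundles}
Let $W\to V$ be a morphism of $\hmu$-varieties, with $\dim W\leq n$. Suppose that it is an equivariant affine bundle of rank $r$, the projectivization of an equivariant vector bundle of rank $r+1$, or a $\Gm^r$-torsor on which the two actions commute. Then $\{W\}$ equals $\LL^r\{V\}$, $[\PP^r]\{V\}$ or $(\LL-1)^r\{V\}$ in $\cN_n$, respectively.
\end{lemma}
\begin{proof}
By noetherian induction we may shrink $V$, and assume that it is affine and $\hmu$-integral. The action of $\mu_m$ is a $\Z/m$-grading on $\cO(V)$. After inverting all non-zero homogeneous elements, every graded module has a homogeneous basis. So, on a dense invariant open, an equivariant vector bundle takes the form $V\times\prod_i\A^1_{\chi_i}$. An equivariant affine bundle over $V$ has an invariant section, since $\mu_m$ is linearly reductive. The three formulas now follow from the defining relations.
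\end{proof}

\subsection{Raising the dimension}
In the rest of this section, an \emph{$n$-fold} is a smooth projective $\hmu$-integral variety of dimension $n$. For $n=0,1,2$ we speak of orbits, curves and surfaces. By functorial resolution, every $\hmu$-integral variety is birational to an $n$-fold. A birational class is called \emph{ruled} if it contains a product $W\times\PP^1_\chi$.

Let $\phi\colon V\dashrightarrow V'$ be a birational map of $n$-folds, restricting to an isomorphism $U\to U'$ of dense invariant opens. As in \cite[\S2.4]{LiSh}, but with the opposite sign, we set
$$c(\phi)=\{V\setminus U\}-\{V'\setminus U'\}\ \in\cN_{n-1}.$$
This element does not depend on $U$, it is additive under composition, and its image in $\cN_n$ is $\{V\}-\{V'\}$. If $\phi$ is the blow-up of a smooth invariant center $W$ of codimension $e$, then Lemma \ref{lemm:bundles} gives
\begin{equation}\label{eq:cblow}
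c(\phi)=(\LL+\dots+\LL^{e-1})\{W\}.
\end{equation}
By equivariant weak factorization \cite{AKMW,AbTe}, every $c(\phi)$ is an integral combination of such elements.

\begin{prop}\label{prop:raise}
Choose an $n$-fold $V_\beta$ in each non-ruled birational class $\beta$ of dimension $n$. Then
$$\cN_n\cong(\cN_{n-1}/\cI_n)\oplus\bigoplus_{\beta\text{ non-ruled}}\Lambda\{V_\beta\},$$
where the last sum is free and $\cI_n$ is the submodule generated by:
\begin{enumerate}
\item[(i)] the elements $c(\phi)$, for birational self-maps $\phi$ of $n$-folds;
\item[(ii)] the elements $(\LL+1)(\{W\}-\{W'\})-c(\phi)$, for $(n-1)$-folds $W$, $W'$ and birational maps $\phi\colon W\times\PP^1_\chi\dashrightarrow W'\times\PP^1_{\chi'}$.
\end{enumerate}
\end{prop}
\begin{proof}
The right hand side maps to $\cN_n$; we construct an inverse $\theta$. For non-ruled $\beta$, put $e_\beta=\{V_\beta\}$. For ruled $\beta$, choose a representative $V_\beta=W_\beta\times\PP^1_{\chi_\beta}$ and put $e_\beta=(\LL+1)\{W_\beta\}$.

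Let $V$ be reduced of dimension at most $n$. Choose disjoint invariant opens $U_i\subset V$ whose union has complement of dimension less than $n$, together with dense open immersions $U_i\to V_{\beta_i}$. Set
$$\theta(V)=\Bigl\{V\setminus\bigcup_iU_i\Bigr\}+\sum_i\bigl(e_{\beta_i}-\{V_{\beta_i}\setminus U_i\}\bigr).$$
This is unchanged when we shrink the $U_i$, and by (i) it does not depend on the immersions. It satisfies the scissor relations, since each $U_i$ can be chosen either inside or disjoint from a given invariant closed subset.

By (ii), we have $\theta(W\times\A^1_\chi)=\LL\theta(W)$ when $W$ is an $(n-1)$-fold. The same equality holds when $\dim W<n-1$, because it is then a relation in $\cN_{n-1}$. By additivity, it holds for all $W$ of dimension less than $n$. Thus $\theta$ is defined on $\cN_n$, and it is inverse to the natural map by construction.
\end{proof}

\subsection{Torsion in small dimensions}
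We say that two $n$-folds $V$ and $V'$ are \emph{stably birational} if $V\times\Pi$ is birational to $V'\times\Pi'$, where $\Pi$ and $\Pi'$ are products of lines $\PP^1_\chi$. The next lemma contains an equivariant version of a classical fact about conics; compare \cite{Kollar}.

\begin{lemma}\label{lemm:curves}
Stably birational curves $C$ and $C'$ have the same class in $\cN_1$.
\end{lemma}
\begin{proof}
A birational map $C\times\Pi\dashrightarrow C'\times\Pi'$ identifies the orbit $P=\Spec H^0(C,\cO_C)$ with the corresponding orbit for $C'$, and the geometric components of $C$ and $C'$ have the same genus. If this genus is positive, the map and its inverse descend to mutually inverse isomorphisms between $C$ and $C'$.

Suppose that the genus is zero. A rational map from a smooth variety to a proper one is defined in codimension one. We can therefore restrict $C\times\Pi\dashrightarrow C'$ to the origins of the factors of $\Pi$, one at a time. This gives a $P$-morphism $g\colon C\to C'$, and there is likewise one in the other direction. If either curve has an equivariant section over $P$, then both do. In that case they are projectivizations of equivariant bundles of rank two, and both have class $(\LL+1)\{P\}$.

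Assume that there is no such section. The graph of $g$ is an invariant divisor of bidegree $(\deg g,1)$ on $C\times_PC'$. Twisting by a power of the canonical bundle of $C$, we find an equivariant line bundle of bidegree $(0,1)$ or $(1,1)$. It has a non-zero semi-invariant global section. Since $P$ is an orbit, this section does not vanish identically on any fiber over $P$, so it defines an invariant divisor $D$. In bidegree $(0,1)$, the divisor $D$ gives a section of $C'\to P$, which was excluded. In bidegree $(1,1)$, the singular locus of $D$ gives a section unless it is empty. Hence $D$ is smooth of bidegree $(1,1)$, and it is the graph of an isomorphism $C\to C'$.
\end{proof}

\begin{theorem}\label{thm:notorsion}
The elements of $S$ act injectively on each of the following modules:
\begin{enumerate}
\item $\cN_n$, for $n\leq2$;
\item $\cN_3[(\LL+1)^{-1}]$;
\item $\cN_3^\circ$, if $k$ is algebraically closed.
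\end{enumerate}
\end{theorem}
\begin{proof}
For any abelian group $A$, monic polynomials act injectively on $\Lambda\otimes_\Z A$, and hence on its localizations. We show that our modules have this form.

(1) Let $A_n$ be the free abelian group on the chosen non-ruled $n$-folds $V_\beta$. We have $\cN_0=\Lambda\otimes A_0$. Birational maps of curves are isomorphisms, so $\cI_1=0$ and $\cN_1=\Lambda\otimes(A_0\oplus A_1)$. For a birational map $\phi$ of surfaces, $c(\phi)$ lies in $\LL A_0$ by \eqref{eq:cblow}. Together with Lemma \ref{lemm:curves}, this shows that $\cI_2$ is spanned by a subgroup of $A_0$. If $\bar A_0$ is the quotient by this subgroup, then
$$\cN_2=\Lambda\otimes(\bar A_0\oplus A_1\oplus A_2).$$

(2) The classes of curves generate the subgroup $B=(\LL+1)\bar A_0\oplus A_1$ of $\cN_2$. By \eqref{eq:cblow}, we have $c(\phi)\in\LL B$ for every birational map of threefolds. We use a prime to denote inversion of $\LL+1$, and put $q=\LL/(\LL+1)$. Then $\cN_2'=\Lambda'\otimes(qB\oplus A_2)$.

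Let $\Gamma\subset\cN_2'$ be the subgroup generated by $qB$ and the differences of stably birational surfaces. Dividing the generators (i) and (ii) by $\LL+1$, we see that $\cI_3'$ is spanned by a subgroup $\Gamma_0$ of $\Gamma$.

In each stable birational class of surfaces, choose a base member. We take it of the form $C\times\PP^1_\chi$ if possible, and in the basis of $A_2$ otherwise. Birational surfaces differ by an element of $\LL\bar A_0\subset qB$. Stably birational surfaces of the form $C\times\PP^1_\chi$ have equal classes, by Lemma \ref{lemm:curves}. Hence $\Gamma$ is generated by $qB$ and the elements $\{W\}-\{W_0\}$, where $W$ is a basis element of $A_2$ different from its base member $W_0$. These elements, together with the non-ruled base members, form a basis of the free module $\cN_2'/\Lambda'B$. Therefore $\cN_2'$ is the direct sum of $\Lambda'\otimes\Gamma$ and a free module. By Proposition \ref{prop:raise}, $\cN_3'$ is the direct sum of $\Lambda'\otimes(\Gamma/\Gamma_0)$ and a free module.

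(3) All of the above applies without actions. Over an algebraically closed field of characteristic zero, stably birational surfaces are birational: a surface is birational to the product of its maximal rationally connected quotient with a projective space. Thus the generators (ii) also lie in $\LL B$, and $\cI_3$ is spanned by elements of $B$. Write such an element as
$$m(\LL+1)+\sum_Cm_C\bigl(\{C\}-\LL-1\bigr),$$
where $C$ runs over curves of positive genus. It vanishes in $\cM_k$, and the even part of its Poincar\'e polynomial shows that $m=0$. The elements $\{C\}-\LL-1$ freely generate a group $\widetilde A_1$ with $\cN_2^\circ=\Lambda\otimes(\bar A_0\oplus\widetilde A_1\oplus A_2)$, and $\cI_3$ is spanned by a subgroup of $\widetilde A_1$. We conclude by Proposition \ref{prop:raise}.
\end{proof}

\section{Birational invariance of motivic zeta functions}
\subsection{Snc-models and their strata}\label{ss:snc}
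We recall the setting of \cite[\S2.3]{LuNi}. Let $F/K$ be a finitely generated field extension of transcendence degree $d$. Let $\omega\in\Omega^d_{F/K}$ be a non-zero form that is regular on one, and hence on every, smooth proper model of $F$. An \emph{snc-model} for $\omega$ is a regular proper flat $R$-scheme $\cX$ with function field $F$ such that the special fiber and the closure of the zero divisor of $\omega$ on $\cX_K$ together have strict normal crossings support. We denote this support by $E=\sum_{i\in I}E_i$. An \emph{elementary blow-up} of $\cX$ is the blow-up of a connected regular center that has strict normal crossings with $E$. It is again an snc-model. We use weak factorization in the following form.

\begin{theorem}[{\cite[Theorem 2.3.4]{LuNi}}]\label{thm:WF}
A function on isomorphism classes of snc-models for $\omega$ that is invariant under elementary blow-ups is constant.
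\end{theorem}

Write $\cX_k=\sum_iN_iE_i$, so that $N_i=0$ for the horizontal components. Let $\sum_i\nu_iE_i$ be the divisor of $\omega$ as a rational section of $\omega_{\cX/R}(E-\cX_k)$. Note that we allow logarithmic poles along the horizontal components too; for these, $\nu_i$ is the order of vanishing of $\omega$ plus one.

Call a subset $J\subset I$ \emph{vertical} if $N_j>0$ for some $j\in J$. For such $J$, set $N_J=\gcd_{j\in J}N_j$, and let $E_J^o$ be the locus of points that lie on $E_j$ precisely when $j\in J$. The normalization of $\cX\otimes_Rk\llbr t^{1/N_J}\rrbr$ restricts to a $\mu_{N_J}$-torsor $\widetilde E_J^o$ over $E_J^o$. We put
$$z_i=\LL^{-\nu_i}T^{N_i},\qquad y_i=\frac{z_i}{1-z_i},\qquad w_J=(\LL-1)^{|J|-1}\prod_{j\in J}y_j.$$
If $N_j>0$, then $y_j\in\Lambda\llbr T\rrbr$. If $N_j=0$, then $(\LL-1)y_j=[\PP^{\nu_j-1}]^{-1}$. It follows that $w_J$ lies in $(S^{-1}\Lambda)\llbr T\rrbr$ for every vertical $J$.

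When $\omega$ is a volume form on $X=\cX_K$, there are no horizontal components, and we call $\cX$ an snc-model of $X$. In that case \cite[Theorem 7.2.1]{BuNi} states that
\begin{equation}\label{eq:snc}
Z_{X,\omega}(T)=\sum_{\emptyset\neq J\subset I}[\widetilde E_J^o]\,w_J\quad\text{in }\cM\llbr T\rrbr.
\end{equation}

We will describe the covers through normal bundles, in the spirit of \cite{GLM}. Let $P_J\to E_J^o$ be the $\Gm^J$-torsor of non-zero vectors in the line bundles $\cO(E_j)$, $j\in J$. Locally, we have $t=u\prod_{j\in J}x_j^{N_j}$ with $u$ a unit, and the $x_j$ induce fiber coordinates $\xi_j$ on $P_J$. The equation $u\prod_j\xi_j^{N_j}=1$ is independent of the choice of the $x_j$, and defines a subscheme $Q_J\subset P_J$. This is a torsor under the kernel $H_J\subset\Gm^J$ of the character $(N_j)_j$.

The primitive character $(N_j/N_J)_j$ maps $H_J$ onto $\mu_{N_J}$, and its kernel $H_J^0$ is a split torus of rank $|J|-1$. We have an isomorphism of $\mu_{N_J}$-torsors
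\begin{equation}\label{eq:cover}
\widetilde E_J^o\cong Q_J/H_J^0.
\end{equation}
Indeed, both sides are locally given by $u\eta^{N_J}=1$, where $\eta=t^{-1/N_J}\prod_jx_j^{N_j/N_J}$ on the left and $\eta=\prod_j\xi_j^{N_j/N_J}$ on the right.

\subsection{A refined zeta function for germs of canonical forms}
Write $\cN=\cN_{d-1}$, and let $\iota\colon\cN\to\cM$ be the natural map. We form the pushout of $\Lambda$-modules
$$\cQ=(\cM\oplus S^{-1}\cN)\big/\{(\iota(x),-x)\mid x\in\cN\}.$$
Thus we allow denominators only in dimensions below $d$. By construction,
\begin{equation}\label{eq:kernel}
\ker(\cM\to\cQ)=\iota\bigl(\ker(\cN\to S^{-1}\cN)\bigr).
\end{equation}

\begin{definition}
For an snc-model $\cX$ for $\omega$, we set
$$Z^{\cQ}_{\cX}(T)=\sum_{|J|=1}[\widetilde E_J^o]\,w_J+\sum_{|J|\geq2}\{\widetilde E_J^o\}\,w_J\ \in\cQ\llbr T\rrbr,$$
where $J$ runs over the vertical subsets of $I$. The first sum is taken in $\cM\llbr T\rrbr$ and the second in $(S^{-1}\cN)\llbr T\rrbr$.
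\end{definition}

This makes sense because a non-empty stratum $E_J^o$ has dimension $d+1-|J|$, and $w_J\in\Lambda\llbr T\rrbr$ when $|J|=1$.

\begin{prop}\label{prop:blowup}
The series $Z^{\cQ}_{\cX}(T)$ depends only on $\omega$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:WF}, it is enough to consider an elementary blow-up $\pi\colon\cX'\to\cX$ whose center $W$ has codimension at least two. Let $A=\{i\in I\mid W\subset E_i\}$, and write the codimension as $|A|+r$. We give the exceptional divisor the index $0$, and keep the old indices for the strict transforms. Then
$$N_0=\sum_{i\in A}N_i,\qquad\nu_0=r+\sum_{i\in A}\nu_i,\qquad z_0=\LL^{-r}\prod_{i\in A}z_i.$$
Nothing changes outside $W$. Fix a vertical set $J\supset A$, put $W_J=W\cap E_J^o$, and let $\widetilde W_J$ be its preimage in $\widetilde E_J^o$. It has dimension less than $d$. The strata of $\cX'$ over $W_J$ are indexed by the sets
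$$J'=J(B)=\{0\}\cup B\cup(J\setminus A),\qquad B\subset A.$$
We mark the objects attached to $\cX'$ by the index $J'$.

We claim that the class of $\widetilde E_{J'}^o$ is $p_B$ times that of $\widetilde W_J$, where
$$p_B=\LL^r(\LL-1)^{|A\setminus B|-1}\quad(B\neq A),\qquad p_A=\frac{\LL^r-1}{\LL-1}.$$
The claim is an equality in $\cN$ when $|J'|\geq2$, and in $\cM$ when $|J'|=1$.

The pullback of $E_i$ is the sum of its strict transform and $E_0$ for $i\in A$, and is its strict transform otherwise. These identities of divisors induce a map $P_{J'}\to P_J|_{W_J}$, under which $Q_{J'}$ is the preimage of $Q_J$. It is equivariant for the homomorphism $\Gm^{J'}\to\Gm^J$ whose components are $\lambda_0\lambda_i$ for $i\in B$, $\lambda_0$ for $i\in A\setminus B$, and $\lambda_i$ for $i\in J\setminus A$.

The normal bundle of $W$ surjects onto $\bigoplus_{i\in A}\cO(E_i)|_W$, with kernel of rank $r$. If $B=A$, then $E_{J'}^o$ is the projectivization of this kernel over $W_J$ (it is empty for $r=0$). In this case $N_{J'}=N_J$, and \eqref{eq:cover} shows that $\widetilde E_{J'}^o$ is the pullback of $\widetilde W_J$. The claim follows from Lemma \ref{lemm:bundles}.

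If $B\neq A$, then $\Gm^{J'}$ is a subtorus of $\Gm^J$, and $E_{J'}^o$ is an affine bundle of rank $r$ over $Y=(P_J|_{W_J})/\Gm^{J'}$. By \eqref{eq:cover},
$$\widetilde E_{J'}^o\cong E_{J'}^o\times_Y\widetilde Y,\qquad\text{where }\widetilde Y=(Q_J|_{W_J})/H_{J'}^0.$$
The projection $\widetilde Y\to\widetilde W_J$ is a torsor under the split torus $H_J^0/H_{J'}^0$, of rank $|A\setminus B|-1$. It is $\hmu$-equivariant, because $H_{J'}/H_{J'}^0\to H_J/H_J^0$ is the power map $\mu_{N_{J'}}\to\mu_{N_J}$. The two actions on $\widetilde Y$ commute, since both are induced by $H_J$. Lemma \ref{lemm:bundles} again gives the claim.

It follows that the contributions of $W_J$ to $Z^\cQ_{\cX}(T)$ and $Z^\cQ_{\cX'}(T)$ are the images of the elements $\{\widetilde W_J\}w_J$ and $\{\widetilde W_J\}\sum_Bp_Bw_{J(B)}$ of $(S^{-1}\cN)\llbr T\rrbr$. For the terms with $|J|=1$ or $|J'|=1$, this uses the defining relation of $\cQ$, which applies because their weights lie in $\Lambda\llbr T\rrbr$. Finally, we compute in $\Q(\LL)\llbr T\rrbr$:
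$$\sum_{B\subset A}p_Bw_{J(B)}=(\LL-1)^{|J|-1}\,y_0\Bigl(\LL^r\prod_{i\in A}(1+y_i)-\prod_{i\in A}y_i\Bigr)\prod_{j\in J\setminus A}y_j.$$
The expression in large parentheses equals $\LL^r(1-z_0)/\prod_{i\in A}(1-z_i)$. Its product with $y_0$ is $\prod_{i\in A}y_i$, so the sum is $w_J$.
\end{proof}

\subsection{Varieties with trivial canonical bundle}
Let $X$, $X'$, $\omega$ and $\Delta(T)$ be as in the Main Theorem.

\begin{theorem}\label{thm:torsion}
Every coefficient of $\Delta(T)$ is the image in $\cM$ of an element of $\cN_{d-1}$ that is annihilated by an element of $S$.
\end{theorem}
\begin{proof}
Snc-models of $X$ and of $X'$ are snc-models for the same form $\omega$. By \eqref{eq:snc} and Proposition \ref{prop:blowup}, the image of $\Delta(T)$ in $\cQ\llbr T\rrbr$ is zero. Now apply \eqref{eq:kernel}.
\end{proof}

\begin{theorem}\label{thm:low}
The series $\Delta(T)$ is annihilated by an element of $S$. It vanishes if $d\leq3$, and it is annihilated by a power of $\LL+1$ if $d=4$.

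If $d=4$ and $k$ is algebraically closed, then its image in $\cM_k\llbr T\rrbr$ is zero. If in addition $X$ and $X'$ have snc-models with reduced special fibers, then $\Delta(T)=0$.
\end{theorem}
\begin{proof}
For each coefficient separately, all assertions but the last follow from Theorems \ref{thm:torsion} and \ref{thm:notorsion}. The annihilator can be chosen uniformly. Indeed, by \eqref{eq:snc}, multiplying $\Delta(T)$ by finitely many units $1-\LL^aT^b$ with $b>0$ gives a polynomial, whose finitely many coefficients are $\Lambda$-linear combinations of those of $\Delta(T)$.

If the special fibers are reduced, then all the covers in \eqref{eq:snc} are trivial. Hence the coefficients of $\Delta(T)$ lie in the image of $\cM_k\to\cM$, on which the forgetful map is injective.
\end{proof}

\begin{remark}
The elements of $S$ do not vanish at $\LL=1$. So, in every dimension, the equivariant motivic Serre invariants of $X$ and $X'$ over $k\llpa t^{1/n}\rrpa$ agree in $(\cM/(\LL-1))\otimes\Q$; these invariants are the coefficients of the zeta functions modulo $\LL-1$. An equality in $\cR$ cannot be specialized in this way.
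\end{remark}

\section{Symplectic varieties}
\subsection{Local constancy in families}
The deformations that we need are not projective in general, so we work with algebraic spaces. A blow-up of a space over $R$ is called \emph{admissible} if its center is supported in the special fiber.

\begin{theorem}\label{thm:locconst}
Let $C$ be a smooth $K$-variety, and let $\cV\to C$ be a smooth proper morphism of algebraic spaces whose fibers over $K$-points are connected schemes. Let $\Omega$ be a relative volume form on $\cV$. Then the map
$$C(K)\to\cM\llbr T\rrbr,\qquad b\mapsto Z_{\cV_b,\Omega_b}(T)$$
is locally constant for the $t$-adic topology.
\end{theorem}
\begin{proof}
Fix $0\in C(K)$. We may assume that $C$ is affine, and choose a flat affine $R$-model $\cC$ of finite type on which $0$ extends to a section.

\emph{Step 1: a flat family of models.} By Nagata's theorem for algebraic spaces \cite{CLO}, $\cV$ is the generic fiber of an $R$-flat space $\cY$ that is proper over $\cC$. The closure of $\cV_0$ in $\cY$ is a proper model of $\cV_0$. Any two proper flat models have a common admissible blow-up \cite[I.5.7.12]{RaGr}, and $\cV_0$ has such a model that is a scheme. By resolution of singularities, some admissible blow-up of the closure is therefore an snc-model $\cY_0$ of $\cV_0$. We blow up $\cY$ in the same center, so that the closure of $\cV_0$ becomes $\cY_0$.

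After an admissible blow-up of $\cC$, the strict transform of $\cY$ is flat over $\cC$ \cite[I.5.7.9]{RaGr}. The section $0$ lifts to this blow-up. The fiber over it is $R$-flat and closed in the old space $\cY$, so it is still $\cY_0$. We may thus assume that $\cY\to\cC$ is proper and flat, with fiber $\cY_0$ over the section $0$. Given $M\geq2$, every $b$ close enough to $0$ extends to a section congruent to $0$ modulo $t^M$. The model $\cY_b$ of $\cV_b$ then satisfies
$$\cY_b\otimes_RR/t^M=\cY_0\otimes_RR/t^M.$$

\emph{Step 2: the two models have the same data.} Consider the completed local rings of $\cY_0$ and $\cY_b$ at a point of the common special fiber. In the first, choose regular parameters with $t=u\prod_jx_j^{N_j}$, and lift $u$ and the parameters from the common quotient to the second. The lifted parameters generate the maximal ideal, since $M\geq2$, and the two rings have the same dimension by flatness. Hence $\cY_b$ is regular. On $\cY_b$ we have $t=u\prod_jx_j^{N_j}+t^Mg$, so $t=u'\prod_jx_j^{N_j}$ with $u'\equiv u$ modulo $t$. Thus the special fiber of $\cY_b$ has strict normal crossings, with the same multiplicities, strata and torsors $Q_J$ as for $\cY_0$.

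The locus where $\cY\to\cC$ is a local complete intersection morphism is open, and contains $\cY_0$ and $\cY_b$. On this locus, the relative canonical sheaf is a line bundle that commutes with base change. Choose $a$ such that $t^a\Omega$ and $t^a\Omega^{-1}$ extend to sections of this bundle and of its dual. The zero scheme of $t^a\Omega$ is killed by $t^{2a}$. If $M\geq2a$, its restrictions to $\cY_0$ and $\cY_b$ coincide, so the integers $\nu_i$ agree as well. Therefore the right hand side of \eqref{eq:snc} is the same for the two models.

\emph{Step 3: the formula is valid on the algebraic space $\cY_b$} (compare \cite[\S7]{HaNi}). As in Step 1, some admissible blow-up of $\cY_b$ is a scheme. Principalization of ideals is compatible with \'etale morphisms \cite[\S1.1]{Temkin}, so it applies to algebraic spaces. We can thus dominate this scheme by a sequence of blow-ups of $\cY_b$, in regular centers that lie in the special fiber and have strict normal crossings with it. The end result is a scheme, because blow-ups are representable, and it is an snc-model of $\cV_b$.

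All the special fibers in this sequence are schemes, and the computation in Proposition \ref{prop:blowup} involves only their strata, normal bundles and torsors $Q_J$. It therefore applies to each blow-up. As there are no horizontal components, it is valid in $\cM\llbr T\rrbr$. So the right hand side of \eqref{eq:snc} for $\cY_b$ equals $Z_{\cV_b,\Omega_b}(T)$.
\end{proof}

\subsection{Deforming a birational map to an isomorphism}
Let $f\colon X'\dashrightarrow X$ be a birational map of geometrically connected smooth projective varieties with trivial canonical bundles over a field of characteristic zero, and suppose that $X$ carries a symplectic form. On its domain of definition $U$, the map $f$ is \'etale, and hence an open immersion. We view $U$ as an open in both varieties; both complements have codimension at least two. Fix a very ample line bundle $L'$ on $X'$ whose section ring is generated in degree one, and let $L$ be its extension from $U$ to $X$. The two line bundles have the same section ring.

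\begin{lemma}\label{lemm:BB}
Suppose that the base field is $\C$. Then:
\begin{enumerate}
\item $\chi(X,L^m)=\chi(X',L'^m)$ for all $m$;
\item the Kuranishi spaces of $(X,L)$ and $(X',L')$ are smooth subgerms of those of $X$ and $X'$, and they have the same dimension;
\item there are arbitrarily small deformations of $(X,L)$ on which the line bundle is ample.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Beauville--Bogomolov theorem, $X$ has a finite \'etale Galois cover $\widetilde X=A\times\prod_iY_i$, where $A$ is an abelian variety and the $Y_i$ are irreducible symplectic. The symplectic form excludes other factors. The Galois group $G$ acts by automorphisms of $A$ and isomorphisms between the $Y_i$ \cite[\S3]{Beauville}. Since $X$, $U$ and $X'$ have the same fundamental group, there is a corresponding cover $\widetilde X'$ of $X'$.

The pullback of $L$ is an exterior product of line bundles $L_A$ and $L_i$. The image of the rational map given by a high power of this bundle is $\widetilde X'$, and it is also the Segre product of the images of the factors. Hence $\widetilde X'=A'\times\prod_iY_i'$, where the factors are smooth, have trivial canonical bundles, and are birational to those of $\widetilde X$. In particular, $A'=A$, the $Y'_i$ are irreducible symplectic, and $L_A$ and the transforms $L_i'$ of the $L_i$ are ample.

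(1) The varieties $Y_i$ and $Y_i'$ are deformation equivalent, and the Beauville--Bogomolov squares satisfy $q(L_i)=q(L_i')>0$. The Euler characteristic of a line bundle is a polynomial in its square that depends only on the deformation type. For these facts, see \cite[1.11, Lemma 2.6, Theorem 4.6]{Huy}. Now apply the K\"unneth formula and divide by $|G|$.

(2) Contraction with $c_1(L)$ gives a bijection $H^0(X,T_X)\to H^1(X,\cO_X)$ and a surjection $H^1(X,T_X)\to H^2(X,\cO_X)$. Indeed, this holds on $A$ because $L_A$ is ample, and on $Y_i$ because $c_1(L_i)\neq0$. It therefore holds on $\widetilde X$, and we take $G$-invariants. The Kuranishi space of $X$ is smooth by the Bogomolov--Tian--Todorov theorem. So that of $(X,L)$ is a smooth subgerm of dimension $h^{d-1,1}(X)-h^{0,2}(X)$. The same applies to $X'$, which has the same Hodge numbers.

(3) Choose a factor $Y=Y_i$ in each $G$-orbit, with stabilizer $G_Y$. The pullback of the symplectic form is a sum of symplectic forms on the factors, so $G_Y$ acts symplectically on $Y$. Put
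$$V=H^2(Y,\Q)^{G_Y}\cap c_1(L_i)^\perp.$$
By the local Torelli theorem, the action and the line bundle extend to the small deformations of $Y$ with period in $V\otimes\C$. For a very general such deformation, $V$ contains no non-zero class of type $(1,1)$. The deformation is projective by Huybrechts's criterion \cite[Erratum, Theorem 2]{Huy}, since $q(L_i)>0$. It then has a $G_Y$-invariant ample class, which must be a multiple of $c_1(L_i)$. The multiple is positive, because $c_1(L_i)$ stays in the positive cone. We transport these deformations to the other factors by $G$, keep $A$ fixed, and divide by $G$.
\end{proof}

The first two steps of the next proof follow \cite[Theorem 4.6]{Huy} and \cite[Proposition 2.1]{Riess}.

\begin{prop}\label{prop:deform}
Suppose that the base field is $K$. There exist a smooth $K$-curve $C$, a point $0\in C(K)$, a smooth projective family $\cV'\to C$ with $\cV'_0=X'$, and a smooth proper algebraic space $\cV\to C$ with $\cV_0=X$, together with an open immersion over $C$
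$$\cU:=\cV'\setminus(X'\setminus U)\longrightarrow\cV$$
that is an isomorphism over $C\setminus\{0\}$ and restricts to $f$ on $U$.
\end{prop}
\begin{proof}
The varieties, the map $f$, the line bundle and the symplectic form are defined over a finitely generated subfield $F$ of $K$. It suffices to prove the statement over $F$. We fix an embedding $F\subset\C$.

\emph{Step 1: analytic deformations.} Let $\pi\colon\mathcal X\to D$ be the Kuranishi family of $(X_\C,L)$ over a small connected base, with line bundle $\cL$. By Lemma \ref{lemm:BB}, $\cL_s$ is ample for $s$ in a non-empty open subset. For such $s$ and $m\geq1$, Kodaira vanishing gives
$$h^0(\cL_s^m)=\chi(L^m)=\chi(L'^m)=h^0(L'^m)=h^0(L^m).$$
By semicontinuity in the analytic Zariski topology, $h^0(\cL_s^m)$ is constant near the origin. By Grauert's theorem, the graded algebra $\bigoplus_m(\pi_*\cL^m)_0$ is flat over $\cO_{D,0}$, and its closed fiber is the section ring of $L'$. It is generated in degree one, by Nakayama's lemma. Taking Proj and shrinking $D$, we get a smooth deformation $\mathcal X'\subset\PP^N\times D$ of $X'_\C$. The sections of $\cL$ define a meromorphic map $\Phi\colon\mathcal X\dashrightarrow\mathcal X'$, which is a local isomorphism along $U$ and restricts to $f^{-1}$.

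Let $D_1\subset D$ be the image of the base locus of these sections. It is a closed analytic subset, and $D_1\neq D$. To see this, choose $m$ such that $\cL^m$ is relatively globally generated over a non-empty open subset of $D$. The map $\mathrm{Sym}^m\pi_*\cL\to\pi_*\cL^m$ is surjective at the origin, and hence at a general point of this subset. Such a point is not in $D_1$.

For $s\notin D_1$, the map $\Phi_s$ is a morphism. It has degree one, because $L^d=L'^d$ by Lemma \ref{lemm:BB}(1). Its source and target have trivial canonical bundles, so it is an isomorphism.

The Kodaira--Spencer classes of the two families agree on $U$, and $H^1(X,T_X)$ injects into $H^1(U,T_U)$. Hence the Kodaira--Spencer map of $\mathcal X'\to D$ is injective. By Lemma \ref{lemm:BB}(2), this family identifies $D$ with the Kuranishi space of $(X'_\C,L')$.

\emph{Step 2: algebraization.} Let $H$ be the Hilbert scheme of $\PP^N_F$. Since $H^1(X',L')=0$, the germ of $H(\C)$ at $[X']$ is smooth over $D$. Choose an $F$-rational tangent line at $[X']$ that is not in the tangent cone of the preimage of $D_1$. Let $C\subset H$ be a smooth connected $F$-curve through $0=[X']$ with this tangent line. After shrinking $C$, the universal family $\cV'\to C$ is smooth.

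A small punctured disk around $0$ in $C(\C)$ avoids the preimage of $D_1$. Take a smooth projective compactification of $\cV'_\C$ over the compactification of $C_\C$, and use $\Phi$ to replace the part over the disk by the pullback of $\mathcal X$. The result is a compact Moishezon manifold. By Artin's equivalence between Moishezon spaces and proper algebraic spaces \cite[Theorem 7.3]{Artin}, this manifold, its map to the curve and the graph of $\Phi$ are algebraic. This gives a space $\cV$ with the required properties over $\C$.

\emph{Step 3: descent.} The schemes $C$ and $\cU$ are defined over $F$. Spreading out and specializing, we find a space $\cV$ with the required properties over a finite Galois extension $F'$ of $F$. We claim that, for any two such spaces $\cV_1$ and $\cV_2$, the identity of $\cU_{F'}$ extends to an isomorphism. The extension is unique by density. The claim therefore provides a Galois descent datum, which is effective for algebraic spaces. The fiber at $0$ of the descended space is $X$, because $f$ is defined over $F$.

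To prove the claim, consider an infinitesimal neighborhood of the fiber at $0$ in $\cV_i$. It is a Cohen--Macaulay scheme with underlying space $X_{F'}$. Its structure sheaf is therefore the direct image of its restriction to $U_{F'}$, which does not depend on $i$. So the formal completions of $\cV_1$ and $\cV_2$ are isomorphic, compatibly with the immersions of $\cU_{F'}$. By the existence theorem for algebraic spaces \cite[V.6]{Knutson}, this isomorphism algebraizes over the completed local ring of $C_{F'}$ at $0$. It agrees with the given birational map on the formal neighborhood of $U_{F'}$, and hence generically. The closure of the graph of that map commutes with flat base change, so it projects isomorphically onto $\cV_1$ and $\cV_2$.
\end{proof}

\begin{theorem}\label{thm:sympl}
Let $f\colon X'\dashrightarrow X$ be a birational map of geometrically connected smooth projective $K$-varieties with trivial canonical bundles. If $X$ carries a symplectic form, then
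$$Z_{X,\omega}(T)=Z_{X',f^*\omega}(T)\quad\text{in }\cM\llbr T\rrbr$$
for every volume form $\omega$ on $X$.
\end{theorem}
\begin{proof}
Take the families of Proposition \ref{prop:deform}. Hodge cohomology commutes with base change in smooth projective families in characteristic zero. So, after shrinking $C$, the form $f^*\omega$ extends to a relative volume form $\Omega'$ on $\cV'$. The complement of $\cU$ in $\cV$ has codimension at least two, so $\Omega'|_\cU$ extends to a relative volume form $\Omega$ on $\cV$, and $\Omega_0=\omega$. Since $C$ is smooth, there are points $b\neq0$ in $C(K)$ arbitrarily close to $0$. For these, $(\cV_b,\Omega_b)\cong(\cV'_b,\Omega'_b)$. Now apply Theorem \ref{thm:locconst} to both families.
\end{proof}

\section{Birational invariance of the monodromy property}\label{sec:mon}
\subsection{Poles and localization}
For a subset $P\subset\Q$, consider the subring
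$$\cM[T]_P=\cM\left[T,\frac1{1-\LL^aT^b}\right]_{(a,b)\in\Z\times\Z_{>0},\ a/b\in P}$$
of $\cM\llbr T\rrbr$, and define $\Lambda[T]_P$ likewise. Following \cite[Definition 3.2.1]{LuNi}, we call $P$ a \emph{set of candidate poles} for $Z\in\cM[T]_\Q$ if $Z\in\cM[T]_P$. A \emph{pole} of $Z$ is a number that belongs to every such set. For the image of $Z$ in $\cR$, one makes the same definitions after inverting the elements $1-\LL^{-m}$.

\begin{lemma}\label{lemm:poles}
Let $Z\in\cM[T]_\Q$, and let $P\subset\Q$ be non-empty. If $(\LL^m-1)^eZ\in\cM[T]_P$ for some $m,e>0$, then $Z\in\cM[T]_P$.
\end{lemma}
\begin{proof}
The class of $Z$ in the $\Lambda[T]_P$-module $\cM\llbr T\rrbr/\cM[T]_P$ is killed by $(\LL^m-1)^e$, and also by a product of polynomials $1-\LL^{a_i}T^{b_i}$ with $b_i>0$. Suppose that this class is non-zero, and choose a maximal ideal containing its annihilator. In the residue field we have $\LL^m=1$, and $\LL^{a_i}T^{b_i}=1$ for some $i$. Thus $\LL^n=T^n=1$ for $n=mb_i$. Choose $a/b\in P$ with $b>0$. Then $1-\LL^{an}T^{bn}$ vanishes in the residue field, although it is a unit in $\Lambda[T]_P$. This is a contradiction.
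\end{proof}

\begin{theorem}\label{thm:poles}
An element of $\cM[T]_\Q$ and its image in $\cR$ have the same non-empty sets of candidate poles, and the same poles. In particular, in the situation of the Main Theorem, $Z_{X,\omega}(T)$ and $Z_{X',f^*\omega}(T)$ have the same non-empty sets of candidate poles over $\cM$, and the same poles.
\end{theorem}
\begin{proof}
If $P$ is a set of candidate poles for the image of $Z$ in $\cR$, then some product of polynomials $\LL^{m_i}-1$ multiplies $Z$ into $\cM[T]_P$. Such a product divides some $(\LL^m-1)^e$, so Lemma \ref{lemm:poles} applies when $P$ is non-empty. The converse is clear. The poles are determined by the non-empty sets of candidate poles: if the empty set is one, then so are $\{0\}$ and $\{1\}$. The last assertion follows because the two zeta functions agree in $\cR$.
\end{proof}

\subsection{The monodromy property}
Let $X$ be a geometrically connected smooth proper $K$-scheme with trivial canonical bundle. Its \emph{monodromy eigenvalues} are the eigenvalues of a topological generator of the inertia group of $K$ on the geometric $\ell$-adic cohomology of $X$; see \cite[\S3.1]{LuNi}. Let $P_X$ be the set of $s\in\Q$ such that $\exp(2\pi is)$ is a monodromy eigenvalue. One says that $X$ has the \emph{monodromy property} if $Z_{X,\omega}(T)\in\cM[T]_{P_X}$ for every volume form $\omega$ \cite{HaNi}.

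\begin{theorem}\label{thm:moncon}
Let $X$ and $X'$ be birational geometrically connected smooth proper $K$-schemes with trivial canonical bundles. Then $X$ has the monodromy property if and only if $X'$ has it.
\end{theorem}
\begin{proof}
The two varieties have the same monodromy eigenvalues \cite[Proposition 3.4.1]{LuNi}, so $P_X=P_{X'}$. This set contains $0$, since the monodromy acts trivially on the cohomology in degree zero. The result follows from Theorem \ref{thm:poles}.
\end{proof}

We can now remove the localization from Corollaries 3.4.3 and 4.3.9 of \cite{LuNi}.

\begin{cor}
Let $X$ be a geometrically connected smooth proper $K$-scheme with trivial canonical bundle. Then $X$ has the monodromy property in each of the following cases:
\begin{enumerate}
\item $X$ is birational to a Hilbert scheme of points on an abelian surface, or on a $K3$ surface with the monodromy property;
\item $k$ is algebraically closed, and $X$ is birational to a smooth variety with trivial canonical bundle that has a proper flat $R$-model whose special fiber has at worst isolated ordinary double points.
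\end{enumerate}
\end{cor}
\begin{proof}
The Hilbert schemes in (1) have the monodromy property by a theorem of Pagano (see \cite[\S3.3]{LuNi}), and the generic fibers in (2) have it by \cite[Theorem 4.3.2]{LuNi}. Apply Theorem \ref{thm:moncon}.
\end{proof}

\end{document}
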